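\documentclass[12pt,a4paper]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\N{{\mathbb N}}
\def\Aw{{\mathcal A_w}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Classifiable and unclassifiable GMRAs]{Classifiable and Unclassifiable Generalized Multiresolution Analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when generalized multiresolution analyses (GMRAs) can be classified by invariants. The GMRAs with a given multiplicity function $m$ are classified by explicit trace functions if $m$ vanishes on a set of positive measure. Otherwise they cannot be classified even by countable structures. For filters on $\T^d$ whose coefficients decay at a rate prescribed by a weight $w$, a classification exists if and only if $\int_1^\infty w(t)t^{-2}\,dt$ diverges. We also show that the multiresolution analyses of $L^2(\R)$ with Schwartz scaling functions are unclassifiable. For finite matrix filters in any dimension, every measurable equivalence is shown to be a trigonometric polynomial of bounded degree, so that equivalence is decided by finite linear algebra.
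\end{abstract}
\maketitle

\section{Introduction}

Multiresolution analyses (MRAs) were introduced by Mallat and Meyer in order to build wavelets (\cite{Ma}). Baggett, Medina and Merrill (\cite{BMM}) dropped the requirement of a scaling function, and obtained the generalized multiresolution analyses (GMRAs) that underlie all orthonormal wavelets. The same structure has since been found in function spaces on fractals (\cite{DJ}) and in direct limits (\cite{BLMPR}). It is natural to ask when two such structures are the same. For MRAs in $L^2(\R)$ this question was taken up by Papadakis, Stavropoulos and Kalouptsidis (\cite{PSK}).

Baggett, Furst, Merrill and Packer (\cite{BFMP}) showed that a GMRA is determined by a multiplicity function $m$ and a matrix-valued filter $H$, both defined on a compact group with an endomorphism $T$. Two filters give equivalent GMRAs exactly when
\begin{equation}\label{cohom}
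H'(\omega)=A(T\omega)H(\omega)A(\omega)^*
\end{equation}
for some measurable unitary-valued function $A$. This converts the classification problem into a problem in cohomology, which \cite{BFMP} leaves open even for dyadic MRAs on the line. To compare two GMRAs one would like invariants that can be computed from each filter separately, or a finite test for the solvability of (\ref{cohom}). The purpose of this paper is to find out when these exist.

There are two sharp boundaries. The first concerns the multiplicity function. If $m$ vanishes on a set of positive measure, as it does for the Journ\'e wavelet, then countably many explicit trace functions form a complete invariant. For every other $m$, there is no Borel way to attach to each GMRA a number, or even a countable group or graph, as a complete invariant (Theorem \ref{multdich}).

One might expect this second alternative to disappear when the filters are smooth. It does not: even the MRAs of $L^2(\R)$ with Schwartz scaling functions are unclassifiable (Theorem \ref{wildsmooth}). The second boundary is instead quasi-analyticity. In every dimension and for every expansive integer dilation, the filters whose coefficients decay faster than all powers of $e^{-w(|k|)}$ can be classified if and only if $\int_1^\infty w(t)t^{-2}\,dt=\infty$ (Theorem \ref{decaydich}). For finite filters much more is true. Every measurable solution of (\ref{cohom}) is a trigonometric polynomial with frequencies in an explicit finite set (Theorem \ref{finite}). Thus equivalence can be decided, and two compactly supported MRAs of $L^2(\R^d)$ are equivalent only if they are equal.

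Our negative results rest on Hjorth's theory of turbulence (\cite{Hj}). This theory has been applied to measure preserving transformations (\cite{FW}), to representations (\cite{KLP}) and, closest to our setting, to measurable cocycles (\cite{Ke2}). To pass to smooth filters we improve a cocycle within its cohomology class, in the spirit of Ko\v cergin (\cite{Ko}), and move all of its singularities into a flat zero of the filter. Our positive results belong to the regularity theory begun by Liv\v sic (\cite{Li}), which covers cocycles with values in compact groups (\cite{PP}) and with certain singularities (\cite{BHN}). Those theorems do not apply directly, since a matrix filter can be singular at every point. The main new step, Lemma \ref{isometric}, uses the filter equation to produce an isometric cocycle nevertheless. Cohomology and Ruelle operators were used in the study of filters by Bratteli and Jorgensen (\cite{BJ}).

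In Section \ref{prelim} we recall the results of \cite{BFMP} and say what a classification is. Section \ref{traces} treats arbitrary filters and establishes the first boundary. Section \ref{wild} constructs the unclassifiable smooth families, and Section \ref{qa} classifies quasi-analytic filters. Section \ref{fin} deals with finite filters and gives explicit numerical invariants for them. We finish in Section \ref{examples} with examples, one of which shows that an equivalence between real analytic filters can be discontinuous.

\section{GMRAs, filters and invariants}\label{prelim}

Let $\Gamma$ be a countable abelian group, and let $\alpha$ be an injective endomorphism of $\Gamma$ whose image has finite index $N>1$, with $\bigcap\alpha^n(\Gamma)=\{0\}$. Let $\pi$ be a unitary representation of $\Gamma$ on a separable Hilbert space, and let $\delta$ be a unitary operator with $\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}$.

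\begin{definition}
A {\bf GMRA} is an increasing sequence of closed subspaces $V_j=\delta^j(V_0)$, $j\in\Z$, with dense union and trivial intersection, such that $V_0$ is invariant under $\pi$. Two GMRAs are {\bf equivalent} if some unitary operator carries the $\pi$, $\delta$ and $V_0$ of one to those of the other.
\end{definition}

As in \cite{BFMP}, we assume that the spectral measure of $\pi|_{V_0}$ is absolutely continuous with respect to Haar measure $\mu$ on $\widehat\Gamma$, and that its multiplicity is finite almost everywhere. We write $\widehat\Gamma$ additively and put $T=\alpha^*$. This map is onto, has a kernel of order $N$, preserves $\mu$ and is ergodic. Norms of matrices are operator norms.

\begin{definition}
A {\bf multiplicity function} is a Borel map $m:\widehat\Gamma\to\{0,1,2,\ldots\}$ with $m(\omega)\le\sum_{T\zeta=\omega}m(\zeta)$ a.e. A {\bf filter} for $m$ is a Borel function $H$, where $H(\omega)$ is an $m(T\omega)\times m(\omega)$ matrix, such that
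\begin{equation}\label{filter}
\sum_{T\zeta=\omega}H(\zeta)H(\zeta)^*=NI\quad\text{a.e.}
\end{equation}
It is {\bf pure} if $S_Hf=H^t\,(f\circ T)$ is a pure isometry. A {\bf gauge} is a Borel function $A$ with $A(\omega)$ unitary of size $m(\omega)$. We write $A\cdot H$ for the right side of (\ref{cohom}), and $H\sim H'$ if $H'=A\cdot H$ a.e.\ for some gauge $A$.
\end{definition}

\begin{theorem}[\cite{BFMP}, \cite{BFMP1}]\label{bfmp}
The equivalence classes of GMRAs with multiplicity function $m$ correspond bijectively to the $\sim$ classes of pure filters for $m$. If $H$ is not pure, then $H^t(\omega)F(T\omega)=\lambda F(\omega)$ a.e.\ for some constant $\lambda$ and vector function $F$ with $|\lambda|=\|F(\omega)\|=1$ a.e.
\end{theorem}

The filters for $m$ form a Polish space under convergence in measure. The gauges form a Polish group $\mathcal U$ under the metric $\int\|A-A'\|\,d\mu$, and this group acts continuously on the filters.

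\begin{definition}
A set $\mathcal F$ of filters is {\bf classifiable by numbers} if there is a Borel map $f$ from $\mathcal F$ to a Polish space such that $H\sim H'$ if and only if $f(H)=f(H')$. It is {\bf classifiable by countable structures} if there is a Borel map $f$ from $\mathcal F$ to the countable structures in some countable language such that $H\sim H'$ if and only if $f(H)$ and $f(H')$ are isomorphic.
\end{definition}

The first property implies the second. We apply both terms to GMRAs by way of their filters. The obstruction to classification that we will use is the following case of Hjorth's theorem (\cite[Theorem 3.18]{Hj}). We identify $2^{\N}$ with the set of subsets of $\N=\{1,2,\ldots\}$.

\begin{theorem}[Hjorth]\label{hjorth}
Let $f$ be a Borel map from $2^{\N}$ to countable structures, such that $f(x)\cong f(y)$ whenever $\sum_{n\in x\triangle y}1/n<\infty$. Then $f$ maps some comeager set into a single isomorphism class.
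\end{theorem}

We will also use the criterion of Specht and Wiegmann (\cite{Wi}). It says that two finite families of square matrices of the same size are simultaneously unitarily equivalent if and only if corresponding words in the matrices and their adjoints have equal traces. By compactness of the unitary group, this remains true for infinite families.

\section{Trace functions and persistent filters}\label{traces}

Make $\widehat\Gamma$ into a graph by joining each $\omega$ to $T\omega$. Almost no point is preperiodic, so almost every point lies in a component that is a tree. The union of the components that meet a null set is again null. We may therefore assume that any countable list of almost everywhere statements holds at all vertices of the trees we consider.

Let $H$ be a filter. Attach the matrix $H(\omega)$ to the step from $\omega$ to $T\omega$, and attach $H(\omega)^*$ to the reverse step. For a walk $W$, let $H_W$ be the product of the matrices of its steps, with later steps on the left. If $W$ goes from $\omega$ to $\omega'$, then
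\begin{equation}\label{walk}
(A\cdot H)_W=A(\omega')H_WA(\omega)^*.
\end{equation}
Fix a Borel cross-section $c$ for $T$. The neighbors of $\omega$ are $T\omega$ and the points $c(\omega)+\kappa$, $\kappa\in\ker T$. Thus the walks starting at $\omega$ are indexed by the words $u$ in an alphabet of $N+1$ letters.

\begin{definition}
The {\bf trace function} $t^H_u(\omega)$ is $\tr H_W$ if the walk $W$ from $\omega$ indexed by $u$ is closed, and is $0$ otherwise. The filter $H$ is {\bf persistent} if, for almost every $\omega$ and every $k\ge1$, some walk $W$ from $\omega$ to $T^k\omega$ has $H_W\ne0$. Otherwise $H$ is {\bf terminating}.
\end{definition}

The sequence $(t^H_u)_u$ depends in a Borel way on $H$, as an element of a countable product of spaces of measurable functions. For finite graphs, traces along closed walks are known to be complete invariants (\cite{FHS}). Here the difficulty is that the equivalence must be measurable.

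\begin{theorem}\label{terminating}
Let $H$ and $H'$ be filters for $m$, with $H$ terminating. Then $H\sim H'$ if and only if $t^H_u=t^{H'}_u$ a.e.\ for every $u$.
\end{theorem}

\begin{proof}
Necessity follows from (\ref{walk}). Suppose that the trace functions agree, and consider a finite subtree. On the sum of the spaces $\C^{m(v)}$ over its vertices, take the coordinate projections together with one operator for each edge, given by $H$. Do the same for $H'$. The trace of a word in these operators and their adjoints either vanishes for both filters or is a value of a trace function. So the two families are unitarily equivalent, by a block diagonal unitary. By compactness, (\ref{cohom}) has a unitary solution on the whole of almost every tree.

Index the vertices of the tree through $y$ by words. The Jankov--von Neumann theorem (\cite[18.1]{Ke1}) selects, measurably in $y$, a solution $A^y$ on that tree. Different points of a tree may select different solutions, and we must patch these together.

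Let $Q^y(\omega)$ be the orthogonal projection onto the common kernel of the $H_W$, as $W$ ranges over the walks from $\omega$ to $y$. These kernels are carried into one another by the matrices of steps in both directions. Hence $H(\omega)Q^y(\omega)=Q^y(T\omega)H(\omega)$. The projections $Q^{T^j\omega}(\omega)$ vanish for $j=0$ and increase with $j$, since a walk from $\omega$ to $T^{j+1}\omega$ must pass through $T^j\omega$.

Because $H$ is terminating, there are an integer $k$ and a set $F$ of positive measure such that $H_W=0$ for all walks from $\omega\in F$ to $T^k\omega$. Almost every orbit enters $F$, so $Q^{T^j\omega}(\omega)=I$ for large $j$. Thus the projections
\[
P_j(\omega)=Q^{T^{j+1}\omega}(\omega)-Q^{T^j\omega}(\omega),\qquad j\ge0,
\]
are mutually orthogonal and sum to $I$. They satisfy $H(\omega)P_0(\omega)=0$ and $H(\omega)P_j(\omega)=P_{j-1}(T\omega)H(\omega)$ for $j\ge1$. Define
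\[
A(\omega)=\sum_{j\ge0}A^{T^j\omega}(\omega)P_j(\omega).
\]
By (\ref{walk}), every $A^y(\omega)$ conjugates $P_j(\omega)$ to the corresponding projection for $H'$. So $A$ is a gauge. Finally,
\[
H'(\omega)A(\omega)=\sum_{j\ge0}A^{T^j\omega}(T\omega)H(\omega)P_j(\omega)=A(T\omega)H(\omega).\qedhere
\]
\end{proof}

We turn to persistent filters. The function $\tau(\omega)=\omega-c(T\omega)$ is uniformly distributed on $\ker T$ and is independent of $T\omega$. Let $b$ be a real function of $\tau$ with mean $0$ and variance $1$. Then the functions $b\circ T^j$, $j\ge0$, are bounded, independent and identically distributed. Write $\Delta f=f\circ T-f$. Given disjoint finite intervals $I_n\subset\N$ with $|I_n|\ge4^n$, put
\begin{equation}\label{family}
f_n=\frac1{\sqrt{n|I_n|}}\sum_{j\in I_n}b\circ T^j,\qquad \varphi_x=\sum_{n\in x}\Delta f_n\quad(x\in2^{\N}).
\end{equation}
The $f_n$ are orthogonal, with $\|f_n\|_2^2=1/n$ and $\|\Delta f_n\|_\infty\le2\|b\|_\infty|I_n|^{-1/2}$. In particular, $\varphi_x$ depends continuously on $x$.

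\begin{theorem}\label{persistent}
Let $H$ be persistent, and let $H_x=e^{i\varphi_x}H$. All the $H_x$ have the same trace functions. If there is a Borel map $x\mapsto H'_x$ into a set $\mathcal F$ of filters with $H'_x\sim H_x$ for all $x$, then $\mathcal F$ is not classifiable by countable structures.
\end{theorem}

\begin{proof}
A closed walk in a tree crosses each edge equally often in the two directions, which gives the first claim. Suppose $\sum_{n\in x\triangle y}1/n<\infty$. Then
\[
S=\sum_{n\in x\setminus y}f_n-\sum_{n\in y\setminus x}f_n
\]
converges in $L^2$, and $H_x=e^{i\Delta S}H_y\sim H_y$. By Theorem \ref{hjorth}, it remains to show that $\{x:H_x\sim H'\}$ is meager for every filter $H'$.

Suppose that it is not. Cover $\mathcal U$ by countably many balls of diameter at most $1/10$. For one such ball $\mathcal B$, the analytic set $Y=\{x:H_x\in\mathcal B\cdot H'\}$ is not meager. It is then comeager in a cylinder determined by the first $n_0$ coordinates. We may take $n_0$ so large that $|\int e^{isb}\,d\mu|^2\le e^{-s^2/2}$ for $|s|\le2^{-n_0}$. Choose a finite set $E$ of integers greater than $n_0$ with $\sum_{n\in E}1/n\ge2$. The map $x\mapsto x\triangle E$ is a homeomorphism of the cylinder, so there are $x,y\in Y$ with $x\triangle y=E$. With $S$ as above, we get
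\[
e^{i\Delta S}H_y=A\cdot H_y,\qquad\text{where }\int\|A-I\|\,d\mu\le\tfrac1{10}.
\]

For almost every $\omega$ there is a walk $W$ from $\omega$ to $T^k\omega$ with $K=(H_y)_W\ne0$. By (\ref{walk}), $e^{i(S(T^k\omega)-S(\omega))}K=A(T^k\omega)KA(\omega)^*$. Subtracting $K$ and dividing by $\|K\|$ gives
\[
|e^{i(S(T^k\omega)-S(\omega))}-1|\le\|A(T^k\omega)-I\|+\|A(\omega)-I\|.
\]
Hence $|\int e^{i(S\circ T^k-S)}\,d\mu|\ge4/5$ for every $k$. For large $k$, however, $S\circ T^k$ is independent of $S$, and the integral equals
\[
\Big|\int e^{iS}\,d\mu\Big|^2\le\exp\Big(-\frac12\sum_{n\in E}\frac1n\Big)\le e^{-1}.
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{multdich}
Let $m$ be a multiplicity function. If $m$ vanishes on a set of positive measure, then the GMRAs with multiplicity function $m$ are classified by their trace functions. Otherwise they are not classifiable by countable structures.
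\end{theorem}

\begin{proof}
In the first case every filter is terminating, and Theorem \ref{terminating} applies.

In the second case, let $r\ge1$ be the essential minimum of $m$. Let $h$ be a positive function of $\tau$ that has mean square $1$ and never equals $1$. Equation (\ref{filter}) says that the $m(\omega)$ rows of the block matrix $N^{-1/2}[H(\zeta)]_{T\zeta=\omega}$ are orthonormal. Take the first $r$ rows of each $H(\zeta)$ to be $h(\zeta)[\,I_r\ \ 0\,]$. Supply the remaining rows by the Gram--Schmidt process, which is possible because $m(\omega)\le\sum_{T\zeta=\omega} m(\zeta)$.

The first row of $H(T^{k-1}\omega)\cdots H(\omega)$ is never zero, so $H$ is persistent. On the set of positive measure where $m(T\zeta)=r$, we have $\|H_x^t(\zeta)v\|=h(\zeta)\|v\|$ for all $v$. So Theorem \ref{bfmp} shows that every $H_x$ is pure, and Theorem \ref{persistent} completes the proof.
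\end{proof}

\section{Construction of unclassifiable MRAs in $L^2(\R^d)$}\label{wild}

From now on $\Gamma=\Z^d$, and $\alpha$ is given by an expansive integer matrix $M$. Then $T$ is the map of $\T^d=\R^d/\Z^d$ induced by $B=M^t$, and $\|B^{-n}\|$ tends to $0$ exponentially. If an MRA of $L^2(\R^d)$ has an orthonormal scaling function or scaling vector $\phi$, its filter is given by $\widehat\phi(B\xi)=N^{-1/2}H(\xi)\widehat\phi(\xi)$. We write
\[
\mathcal Lf(\omega)=\frac1N\sum_{T\zeta=\omega}f(\zeta).
\]

\begin{definition}
A {\bf weight} is a continuous, increasing, concave function $w$ on $[0,\infty)$ such that $w(0)=0$, $w(e^s)$ is convex in $s$, and $\log t=O(w(t))$ and $w(t)=o(t)$ as $t\to\infty$. We let $\Aw$ be the space of functions $f$ on $\T^d$ with
\[
\|f\|_\lambda=\sum_{k\in\Z^d}|\widehat f(k)|e^{\lambda w(|k|)}<\infty\quad\text{for all }\lambda>0.
\]
The weight is {\bf quasi-analytic} if $\int_1^\infty w(t)t^{-2}\,dt=\infty$.
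\end{definition}

The weight $\log(1+t)$ gives $C^\infty(\T^d)$, and the weights $t^\beta$, $0<\beta<1$, give Gevrey classes. None of these is quasi-analytic. The weight $t/\log(e+t)$ is quasi-analytic, and its class contains every function with exponentially decaying coefficients.

Each $\Aw$ is a separable Fr\'echet algebra of smooth functions. It is closed under conjugation, translation, composition with $T$, and $\mathcal L$. Since $w(t)=o(t)$, the Wiener--L\'evy theorem holds in it. If $w$ is not quasi-analytic, then $\Aw$ contains nonzero nonnegative functions with arbitrarily small support (\cite{Bj}, \cite{BMT}). By convolution, a real measurable function that vanishes off an open set $U$ is then a limit in measure of real elements of $\Aw$ supported in $U$.

We write $\|f\|_{\rm meas}=\int\min(|f|,1)\,d\mu$.

\begin{lemma}\label{smoothing}
Suppose $w$ is not quasi-analytic. Let $U_1\supset U_2\supset\cdots$ be open balls shrinking to their common center, and let $\epsilon>0$. If $f$ is real and measurable and $\|\Delta f\|_\infty$ is small enough, then there is a real measurable $\widetilde f$ such that $\|\widetilde f-f\|_{\rm meas}\le\epsilon$ and
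\[
\Delta\widetilde f=\sum_{k\ge1}\eta_k\quad\text{a.e.},
\]
where each $\eta_k\in\Aw$ is real and supported in $U_k$.
\end{lemma}

\begin{proof}
Let $n_k(\omega)$ be the least $j\ge0$ with $T^j\omega\in U_k$, which is finite a.e. Define
\[
G_ke(\omega)=\sum_{0\le j<n_k(\omega)}e(T^j\omega).
\]
The linear operator $G_k$ is continuous for convergence in measure, and $\Delta G_ke=-e$ off $U_k$.

Put $F_1=f+G_1\Delta f$. If $\|\Delta f\|_\infty$ is small enough, then $\|F_1-f\|_{\rm meas}\le\epsilon/2$. Also $\Delta F_1$ vanishes off $U_1$. Suppose inductively that $e_k=\Delta F_k-\sum_{j<k}\eta_j$ vanishes off $U_k$. Choose a real $\eta_k\in\Aw$, supported in $U_k$, so close to $e_k$ in measure that
\[
F_{k+1}=F_k+G_{k+1}(e_k-\eta_k)
\]
satisfies $\|F_{k+1}-F_k\|_{\rm meas}\le2^{-k-1}\epsilon$. Then $e_{k+1}=e_k-\eta_k+\Delta G_{k+1}(e_k-\eta_k)$ vanishes off $U_{k+1}$. The $F_k$ converge in measure to some $\widetilde f$, and $e_k\to0$ in measure.
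\end{proof}

\begin{theorem}\label{wildsmooth}
Suppose $w$ is not quasi-analytic.
\begin{enumerate}
\item For every $d$ and $M$, the MRAs of $L^2(\R^d)$ with a scalar low-pass filter in $\Aw$ are not classifiable by countable structures.
\item For dilation by $2$ on the line, this remains true if the scaling function and the wavelet are also required to be Schwartz functions.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a nonzero $\omega_0\in\ker T$. For each $n$, take balls $U_{n,1}\supset U_{n,2}\supset\cdots$ shrinking to $\omega_0$, such that $0\notin U_{n,1}$ and the radius of $U_{n,1}$ tends to $0$ with $n$. Choose the intervals $I_n$ in (\ref{family}) so long that Lemma \ref{smoothing} applies to $f_n$, with these balls and $\epsilon=2^{-n}$. This gives functions $\widetilde f_n$ and $\eta_{n,k}$. Put $\psi_x=\sum_{n\in x}\sum_k\eta_{n,k}$. On a compact set that omits $\omega_0$, only finitely many $\eta_{n,k}$ are nonzero. Moreover,
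\begin{equation}\label{psi}
\psi_x=\varphi_x+\Delta\sum_{n\in x}(\widetilde f_n-f_n)\quad\text{a.e.},
\end{equation}
where the series converges in measure.

Let $Z\subset\T^d$ be a closed null set that contains $\ker T\setminus\{0\}$ but contains no coset of $\ker T$. Choose nonnegative $\chi_j\in\Aw$, with supports disjoint from $Z$, such that the sets $\{\chi_j>0\}$ cover the complement of $Z$. For each $j$, the function $\chi_je^{i\psi_x}$ belongs to $\Aw$ and depends on only finitely many coordinates of $x$. We can therefore choose $\epsilon_j>0$ with $\epsilon_j\|\chi_je^{i\psi_x}\|_j\le2^{-j}$ for all $x$. Define
\[
\rho=\sum_j\epsilon_j\chi_j,\qquad h_x=\frac{\rho\,e^{i\psi_x}}{\sqrt{(\mathcal L\rho^2)\circ T}}.
\]
The zero set of $\rho$ is $Z$, so the denominator never vanishes. Thus $x\mapsto h_x$ is a continuous map into $\Aw$. Each $h_x$ is a filter with $h_x(0)=\sqrt N$. The filter $h_\emptyset$ is nonzero a.e., hence persistent, and $h_x\sim e^{i\varphi_x}h_\emptyset$ by (\ref{psi}). By Theorem \ref{persistent}, no set containing all the $h_x$ is classifiable by countable structures.

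By Cohen's criterion (\cite{Co}, \cite{GM}), the product
\[
\widehat\phi_x(\xi)=\prod_{n\ge1}N^{-1/2}h_x(B^{-n}\xi)
\]
defines the orthonormal scaling function of an MRA, provided that no factor vanishes on $[-\frac12,\frac12]^d$. If we take $Z=\ker T\setminus\{0\}$, a factor can vanish only at a nonzero point of $\Z^d$. This proves (1).

For (2), let $|\omega|$ denote the distance from $\omega$ to $0$ in $\T$, and take
\[
Z=\{\omega\ne0:|T^n\omega|\le|\omega|\text{ for all }n\ge0\}.
\]
Since $|T\omega|>|\omega|$ when $0<|\omega|<\frac13$, this is a closed subset of $[\frac13,\frac23]$. It contains $\frac12$, and it is null because almost every orbit is dense. So $Z$ has the required properties, and Cohen's criterion again applies.

If $|\omega|\ge\frac14$, then a point of the closure of the forward orbit of $\omega$ that is farthest from $0$ lies in $Z$. By Dini's theorem,
\[
d_n=\max_{|\omega|\ge1/4}\ \min_{0\le j\le n}\operatorname{dist}(T^j\omega,Z)\longrightarrow0.
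\]
The support of each $\chi_j$ comes within $d_n$ of $Z$ for only finitely many $n$. By decreasing the $\epsilon_j$, we may thus assume for every $n$ that $\rho\le2^{-n^2}$ within distance $d_n$ of $Z$.

Now let $\xi$ be real with $2^{n-1}\le|\xi|\le2^n$, and put $\omega=2^{-n-1}\xi$. The points $T^j\omega$, $0\le j\le n$, all occur as arguments in the product for $\widehat\phi_x(\xi)$, whose factors have modulus at most $1$. Hence $|\widehat\phi_x(\xi)|\le C2^{-n^2}$. By Leibniz's rule all derivatives of $\widehat\phi_x$ are bounded, so by the Landau--Kolmogorov inequalities on half-lines they also decay faster than any power. Thus $\phi_x$ is a Schwartz function. So is the usual associated wavelet, since its Fourier transform at $2\xi$ is $\widehat\phi_x(\xi)$ times a smooth periodic function.
\end{proof}

\section{A classifying set for quasi-analytic filters}\label{qa}

In this section $w$ is quasi-analytic, $m$ is a constant $r$, and $H$ is an $r\times r$ filter with entries in $\Aw$. We allow $\det H$ to vanish identically.

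\begin{lemma}\label{sublevel}
If $g\in\Aw$ is not identically zero, then $\mu\{|g|<s\}\le Cs^\gamma$ for some $C,\gamma>0$ and all $s>0$. In particular, a matrix with entries in $\Aw$ has constant rank almost everywhere.
\end{lemma}

\begin{proof}
Put $a_n=\sup_{t\ge1}t^ne^{-w(t)}$. Along any line, the $n$th derivative of $g$ is bounded by $C(2\pi)^na_n$. Convexity of $w(e^s)$ gives $\sup_nt^n/a_n\ge e^{w(t)}/t$ for $t\ge1$. By the Denjoy--Carleman theorem (\cite[Chapter V]{Ka}), $g$ cannot vanish to infinite order at any point.

So each point has a neighborhood on which some directional derivative of $\operatorname{Re}g$ or $\operatorname{Im}g$, of some order $k\ge0$, is bounded away from zero. If $k\ge1$ and $|u^{(k)}|\ge1$ on an interval, then $\{|u|<s\}$ has length at most $C_ks^{1/k}$ (see \cite{CCW}). Fubini's theorem and compactness give the estimate. For the last claim, apply it to a largest minor that is not identically zero.
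\end{proof}

By a {\bf solution} on a subtree of our graph we now mean a family of $r\times r$ matrices $X_v$, indexed by its vertices, such that
\begin{equation}\label{solution}
X_{Tv}H(v)=H(v)X_v,\qquad H(v)^*X_{Tv}=X_vH(v)^*
\end{equation}
along each of its edges. The solutions form a unital $*$-algebra. Let $\mathcal N_n(\omega)$ be the ball of radius $n$ about $\omega$ in the graph.

If $\omega=T^n\eta$ is not preperiodic, the vertices of $\mathcal N_n(\omega)$ are the points $T^j\eta+\kappa$, where $(j,\kappa)$ runs through a finite list that does not depend on $\eta$. On this ball, (\ref{solution}) is therefore a linear system $L_n(\eta)X=0$, and the entries of $L_n$ belong to $\Aw$.

\begin{lemma}\label{isometric}
There is an $n\ge1$ such that, for almost every $\omega$, every solution on $\mathcal N_n(\omega)$ satisfies
\[
\|X_{T\omega}\|=\|X_\omega\|\qquad\text{and}\qquad X_{T\omega}=\Theta(\omega)X_\omega.
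\]
Here $\Theta(\omega)$ is a linear contraction of the space of $r\times r$ matrices, and $\Theta=F/g$ with $g$ and the entries of $F$ in $\Aw$. If $H$ is a trigonometric polynomial, then $F$ and $g$ can be taken to be trigonometric polynomials.
\end{lemma}

\begin{proof}
Let $\mathcal C_n(\omega)$ be the $*$-algebra of values at $\omega$ of solutions on $\mathcal N_n(\omega)$. Apply Lemma \ref{sublevel} to $L_n$, and to $L_n$ augmented by the equation $X_\omega=0$. This shows that $\dim\mathcal C_n(\omega)$ is constant a.e. The algebras decrease with $n$, so from some index $n_0$ on they coincide a.e. Call the limit $\mathcal C(\omega)$, and put $n=n_0+1$.

We claim that if $X\in\mathcal C(\omega)$ and $H(\omega)X=0$, then $X=0$. Write $H^{(k)}(\zeta)=H(T^{k-1}\zeta)\cdots H(\zeta)$. The kernels of these matrices increase with $k$ and have constant dimension a.e. So there is a $k$ with $\ker H^{(k)}=\ker H^{(k+1)}$ a.e. The matrix $X$ extends to a solution on $\mathcal N_k(\omega)$. For each $\zeta$ with $T^k\zeta=\omega$ we then have $XH^{(k)}(\zeta)=H^{(k)}(\zeta)X_\zeta$, and so
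\[
H^{(k+1)}(\zeta)X_\zeta=H(\omega)XH^{(k)}(\zeta)=0.
\]
By the choice of $k$, it follows that $XH^{(k)}(\zeta)=H^{(k)}(\zeta)X_\zeta=0$. The filter equation, iterated $k$ times, now gives
\[
N^kX=\sum_{T^k\zeta=\omega}XH^{(k)}(\zeta)H^{(k)}(\zeta)^*=0,
\]
which proves the claim.

Consider the $*$-algebra of pairs in $\mathcal C(\omega)\times\mathcal C(T\omega)$ that satisfy (\ref{solution}) on the edge from $\omega$ to $T\omega$. It maps onto both factors, because the ball of radius $n_0+1$ about either end of the edge contains the ball of radius $n_0$ about the other. By the claim, its map to the second factor is injective. The two factors have the same dimension, so the algebra is the graph of a $*$-isomorphism $\theta(\omega):\mathcal C(\omega)\to\mathcal C(T\omega)$. Such a map is isometric.

Let $\Theta(\omega)$ be the Hilbert--Schmidt projection onto $\mathcal C(\omega)$, followed by $\theta(\omega)$. This projection is a conditional expectation, so $\Theta(\omega)$ is a contraction for the operator norm.

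Finally, solve $L_nX=0$ over the field of fractions of $\Aw$, or over the rational functions in the polynomial case. Choose solutions whose values at $\omega$ form a basis of $\mathcal C(\omega)$ a.e. Let their values at $\omega$ and at $T\omega$ be the columns of $E_0(\eta)$ and $E_1(\eta)$. Then $\Theta\circ T^n=E_1(E_0^*E_0)^{-1}E_0^*$ is a quotient of the required kind. Multiply its numerator and denominator by the other translates of the denominator under $\ker T^n$. Both then become functions of $T^n\eta$, which gives $F$ and $g$.
\end{proof}

\begin{prop}\label{compact}
For each $\lambda$, the gauges $A$ for which $A\cdot H$ has Lipschitz constant at most $\lambda$ form a relatively compact subset of $\mathcal U$.
\end{prop}

\begin{proof}
Let $H'=A\cdot H$ be such a filter. Fix $t\in\R^d$, take $n$ from Lemma \ref{isometric}, and write $\omega=T^n\eta$. Replacing $\eta$ by $\eta+B^{-n}t$ moves each vertex $v$ of $\mathcal N_n(\omega)$ to a point $v'$ at distance at most $C|t|$, and preserves the edges. It moves $\omega$ to $\omega+t$ and $T\omega$ to $T\omega+Bt$. Put $D_v=A(v)^*A(v')-I$. Equation (\ref{cohom}) gives
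\begin{align*}
D_{Tv}H(v)-H(v)D_v={}&A(Tv)^*A(Tv')\big(H(v)-H(v')\big)\\
&+A(Tv)^*\big(H'(v')-H'(v)\big)A(v').
\end{align*}
The identity $H'(v)^*A(Tv)=A(v)H(v)^*$ gives a similar formula for the second equation in (\ref{solution}). Hence $\|L_n(\eta)D\|\le C|t|$. Here and below, constants depend only on $H$ and $\lambda$.

Let $g$ be a largest minor of $L_n$ that is not identically zero. The singular values of $L_n(\eta)$ are bounded, and the product of the nonzero ones is at least $|g(\eta)|$. So the least nonzero singular value is at least $|g(\eta)|/C$, and $D$ lies within $C|t|/|g(\eta)|$ of a true solution. By Lemma \ref{isometric},
\[
\|D_{T\omega}\|\le\|D_\omega\|+\min\big(2,\,C|t|/|g(\eta)|\big).
\]
Put $J(t)=\int\|A(\omega+t)-A(\omega)\|\,d\mu$. Integrating in $\eta$ and using Lemma \ref{sublevel}, we obtain $J(Bt)\le J(t)+C|t|^{\beta}$ for some $\beta>0$. Since $J(B^{-k}t)\to0$ as $k\to\infty$,
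\[
J(t)\le C\sum_{k\ge1}|B^{-k}t|^{\beta}\le C'|t|^{\beta}.
\]
The Kolmogorov--Riesz compactness theorem completes the proof.
\end{proof}

We can now locate the second boundary.

\begin{theorem}\label{decaydich}
Let $w$ be any weight, and let $M$ be any expansive integer matrix. The following are equivalent.
\begin{enumerate}
\item $\int_1^\infty w(t)t^{-2}\,dt=\infty$.
\item For every $r$, the $r\times r$ filters with entries in $\Aw$ are classifiable by numbers.
\item The MRAs of $L^2(\R^d)$ with a scalar low-pass filter in $\Aw$ are classifiable by countable structures.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{wildsmooth}. Assume (1). For $\lambda\in\N$, let $\mathcal F_\lambda$ be the set of all $r\times r$ filters with Lipschitz constant at most $\lambda$. It is compact in the uniform norm. Let $\{O_{\lambda,i}\}_i$ be a countable base for its topology, and define
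\[
f(H)=\{(\lambda,i):H\sim H'\text{ for some }H'\in O_{\lambda,i}\}\in2^{\N\times\N}.
\]

The filters with entries in $\Aw$ form a Borel set. For each such $H$, Proposition \ref{compact} shows that $\{(A,H')\in\mathcal U\times\mathcal F_\lambda:H'=A\cdot H\}$ is compact. Thus the Borel set of triples $(H,A,H')$ with $H'=A\cdot H\in O_{\lambda,i}$ has $\sigma$-compact sections over $H$. Its projection is Borel by the Arsenin--Kunugui theorem (\cite[18.18]{Ke1}). So $f$ is Borel.

Equivalent filters have the same image under $f$. Conversely, the class of $H$ meets each $\mathcal F_\lambda$ in a compact set, and this set is determined by $f(H)$. For large $\lambda$ it contains $H$. Hence $f(H)=f(H')$ implies $H\sim H'$.
\end{proof}

\section{Finite filters}\label{fin}

A filter of constant size is {\bf finite} if its entries are trigonometric polynomials. An {\bf intertwiner} from $H$ to $H'$ is a bounded measurable matrix function $X$ such that, almost everywhere,
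\begin{equation}\label{inter}
X(T\omega)H(\omega)=H'(\omega)X(\omega),\qquad H'(\omega)^*X(T\omega)=X(\omega)H(\omega)^*.
\end{equation}
A gauge $A$ is an intertwiner exactly when $H'=A\cdot H$. By (\ref{filter}), every intertwiner is fixed by the operator
\[
RX=\mathcal L(H'XH^*),
\]
and $R$ is a contraction for the supremum norm.

Our proof will continue an intertwiner to the complex torus $\C^d/\Z^d$, as is done for solutions of Mahler's functional equations. We identify this torus with $(\C^*)^d$ through $z_j=e^{2\pi i\omega_j}$. The map $T$ extends to it as a finite covering. The following fact is classical, and we include a proof.

\begin{lemma}\label{hyper}
Let $D\subset(\C^*)^d$ be an irreducible algebraic hypersurface with $T^kD=D$ for some $k\ge1$. Then $D=\{z^\nu=a\}$, where $\nu\in\Z^d$ is primitive and $|a|=1$.
\end{lemma}

\begin{proof}
We may assume $k=1$. Let $p$ be an irreducible Laurent polynomial defining $D$, and let $P$ be its Newton polytope. Let $\Lambda$ be the group generated by the differences of the exponents of $p$. Write $L$ for the real span of $\Lambda$, and put $l=\dim L$ and $\Lambda_0=L\cap\Z^d$.

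Up to a unit, $p\circ T^n$ is the product of the polynomials defining the distinct translates of $D$ by $\ker T^n$. If there are $e_n$ of these, then $M^nP$ is a translate of $e_nP$. Hence $ML=L$, $e_n=e_1^n$, $e_1>1$ and $|\det(M|_L)|=e_1^l$.

A translation fixes $D$ exactly when it annihilates $\Lambda$. So $e_n$ is also the order of the image of $\Lambda$ in $\Z^d/M^n\Z^d$. The image of $\Lambda_0$ has order $[\Lambda_0:M^n\Lambda_0]=e_1^{ln}$. Thus $e_1^n\ge e_1^{ln}/[\Lambda_0:\Lambda]$ for all $n$, which forces $l=1$.

By irreducibility, $D=\{z^\nu=a\}$ with $\nu$ primitive. We have $M\nu=\lambda\nu$ for an integer $\lambda$ with $|\lambda|\ge2$, and $TD=D$ gives $a^\lambda=a$. So $|a|=1$.
\end{proof}

\begin{theorem}\label{finite}
Let $H$ and $H'$ be finite $r\times r$ filters with frequencies in a finite set $\Omega\subset\Z^d$. Every intertwiner from $H$ to $H'$ agrees a.e.\ with a trigonometric polynomial whose frequencies lie in the finite set
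\[
K=\Z^d\cap\Big\{\sum_{j\ge1}M^{-j}v_j:v_j\in\Omega-\Omega\Big\}.
\]
Consequently, $H\sim H'$ if and only if the finite linear system (\ref{inter}), for polynomials $X$ with frequencies in $K$, has a solution with $\det X(0)\ne0$.
\end{theorem}

\begin{proof}
By passing to $H\oplus H'$ and placing $X$ in the lower left block, we may assume for the first assertion that $H'=H$. Lemma \ref{isometric} then gives
\begin{equation}\label{theta}
X(T\omega)=\Theta(\omega)X(\omega)\quad\text{a.e.},
\end{equation}
where $\Theta=F/g$ is rational and is a contraction at real points.

{\em Step 1: $X$ is analytic somewhere.} Choose at random a backward orbit $(\omega_n)_{n\ge0}$, with $T\omega_{n+1}=\omega_n$ and each $\omega_n$ distributed according to $\mu$. By Lemma \ref{sublevel} and the Borel--Cantelli lemma, almost surely $|g(\omega_n)|\ge\epsilon n^{-a}$ for all $n\ge1$, where $a$ is a constant and $\epsilon>0$ depends on the orbit. By continuity of translation in $L^1$, the quantities
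\[
\int_{|t|<1}\|X(\omega_n+B^{-n}t)-X(\omega_n)\|\,dt
\]
tend to $0$ in mean, and so almost surely along a subsequence. Fix an orbit with both properties.

For complex $t$ in a sufficiently small ball, $|g(\omega_n+B^{-n}t)|\ge\frac12\epsilon n^{-a}$ for all $n\ge1$. Therefore $\|\Theta(\omega_n+B^{-n}t)\|\le1+Cn^{2a}\|B^{-n}\|$. It follows that the products
\[
\Theta_n(t)=\Theta(\omega_1+B^{-1}t)\cdots\Theta(\omega_n+B^{-n}t)
\]
are holomorphic and uniformly bounded on this ball. For almost every real $t$, equation (\ref{theta}) gives $X(\omega_0+t)=\Theta_n(t)X(\omega_n+B^{-n}t)$. So along our subsequence, $\Theta_n(t)X(\omega_n)\to X(\omega_0+t)$ in $L^1$ on the real ball. By Montel's theorem, $X$ agrees a.e.\ near $\omega_0$ with a holomorphic function.

{\em Step 2: $X$ is meromorphic.} Lift $X$ to $\R^d$. Periodic points are dense, so $X$ extends holomorphically to a complex ball $U$ centered at a real point $p$ with $B^kp-p\in\Z^d$ for some $k\ge1$. Iterating (\ref{theta}) $kn$ times extends $X$ meromorphically to $p+B^{kn}(U-p)$. These convex sets exhaust $\C^d$, and the extensions are consistent because they agree a.e.\ at real points. Thus $X$ is meromorphic on $\C^d$.

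Periodicity and the equation $X=RX$ persist, with $H^*$ replaced by its holomorphic extension. The polar set $\mathcal P\subset(\C^*)^d$ is contained in the countable union of the algebraic hypersurfaces $T^j\{g=0\}$. So each irreducible component of $\mathcal P$ is algebraic.

{\em Step 3: $X$ has no poles.} The equation $X=RX$ shows that $\mathcal P\subset T\mathcal P$. If $\mathcal P$ is not empty, it therefore has irreducible components $D_0,D_1,\ldots$ with $TD_{n+1}=D_n$. Choose points $\zeta_n\in D_n$ with $T\zeta_{n+1}=\zeta_n$. Their imaginary parts $B^{-n}\operatorname{Im}\zeta_0$ are bounded, so all the $D_n$ meet one compact set. Only finitely many components can do so. Hence some $D_n$ is periodic, and it has the form given in Lemma \ref{hyper}.

The real points of such a hypersurface lie in no proper analytic subset of it. So $X$ has a pole at a real point that lies on no other component, and at which the leading coefficient of $X$ is nonzero. This contradicts the boundedness of $X$ on $\T^d$. In particular, $X$ is continuous.

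{\em Step 4: the degree bound.} This step is the familiar one for Ruelle operators (compare \cite{La}). If $Y$ is a trigonometric polynomial with frequencies in $S$, then $RY$ has frequencies in $\Z^d\cap M^{-1}(S+\Omega-\Omega)$. As $n\to\infty$, the frequencies of $R^nY$ therefore approach the compact set used to define $K$. Being integer points, they eventually lie in $K$. Now $\|X-R^nY\|_\infty\le\|X-Y\|_\infty$, and the right side can be made arbitrarily small. So $X$ has its frequencies in $K$.

For the last assertion, suppose $X$ is a polynomial intertwiner with $\det X(0)\ne0$. Then $X$ is invertible a.e., and $X^*X$ intertwines $H$ with itself. It follows that $X(X^*X)^{-1/2}$ is a gauge carrying $H$ to $H'$. The converse follows from the first assertion.
\end{proof}

In particular, equivalence is decidable for finite filters with algebraic coefficients. For classical MRAs we obtain the following rigidity statement.

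\begin{cor}\label{equal}
Two MRAs of $L^2(\R^d)$, of any multiplicity, with compactly supported orthonormal scaling vectors are equivalent only if they are equal.
\end{cor}

\begin{proof}
An equivalence commutes with the dilation and with a dense group of translations. So it is a Fourier multiplier $u$ with $u\circ B=u$. The scaling vectors then satisfy $\widehat{\phi'}=uA\widehat\phi$ for some gauge $A$, and their filters satisfy $H'=A\cdot H$. These filters are finite, so $A$ is continuous. Density of $\bigcup V_j$ gives $\widehat\phi(0)\ne0$. Hence $u$ is continuous near $0$, and therefore constant.
\end{proof}

On the line, continuity holds throughout the quasi-analytic range.

\begin{prop}\label{line}
If $d=1$ and $w$ is quasi-analytic, then every intertwiner between filters with entries in $\Aw$ is Lipschitz.
\end{prop}

\begin{proof}
Again we may assume $H'=H$, so that (\ref{theta}) holds. The zeros of $g$ have finite order and $F/g$ is bounded, so $\Theta$ is smooth. Put $J_p(t)=\|X(\cdot+t)-X\|_{L^p}$ for $1\le p<\infty$. Since $\Theta$ is a contraction, $J_p(Bt)\le J_p(t)+C|t|$, with $C$ independent of $p$. As before, this gives $J_p(t)\le C'|t|$. Now let $p\to\infty$.
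\end{proof}

In these two cases the invariant of Theorem \ref{decaydich} can be replaced by an explicit one. We attach to each filter a connection, analogous to the Berry connection of a Bloch band. For a $C^1$ filter $H$, let $R_HX=\mathcal L(HXH^*)$, and for $v\in\R^d$ define
\[
\beta_v=-\sum_{n\ge1}R_H^{\,n-1}\mathcal L\big((\partial_{B^{-n}v}H)H^*\big).
\]
The series converges uniformly. Differentiating (\ref{filter}) shows that $\beta_v$ is skew-Hermitian. For $\xi\in\R^d$, let $\Pi(\xi)$ be the unitary matrix $Y(1)$, where $Y'(s)=-\beta_\xi(s\xi)Y(s)$ and $Y(0)=I$. Put
\[
\Phi(\xi)=\Pi(B\xi)^*H(\xi)\Pi(\xi),\qquad E_k(\xi)=\Pi(\xi+k)^*\Pi(\xi)\quad(k\in\Z^d).
\]

\begin{theorem}\label{explicit}
Among finite $r\times r$ filters, the traces of the words in the matrices $\Phi(\xi)$, $E_k(\xi)$ and their adjoints, for $\xi\in\mathbb Q^d$ and $k\in\Z^d$, form a complete set of invariants. If $d=1$ and $w$ is quasi-analytic, the same is true among $r\times r$ filters with entries in $\Aw$.
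\end{theorem}

\begin{proof}
For any family $\beta_v$ of bounded matrix functions that is linear in $v$, write
\[
\nabla_vH=\partial_vH+(\beta_{Bv}\circ T)H-H\beta_v.
\]
The condition $\mathcal L((\nabla_vH)H^*)=0$ says that $\beta_{Bv}=R_H\beta_v-\mathcal L((\partial_vH)H^*)$. Since $R_H$ is a contraction and $B$ is expansive, the series above is its only bounded solution.

Suppose $H'=A\cdot H$. By Theorem \ref{finite} or Proposition \ref{line}, $A$ is Lipschitz. Put $\beta'_v=A\beta_vA^*-(\partial_vA)A^*$. The product rule gives $\nabla'_vH'=(A\circ T)(\nabla_vH)A^*$, so by uniqueness $\beta'$ is the connection of $H'$. Thus $\partial_vA=A\beta_v-\beta'_vA$. It follows that $A$ is $C^1$ and that $A(\xi)\Pi(\xi)=\Pi'(\xi)A(0)$. Hence the constant unitary $A(0)$ conjugates every $\Phi(\xi)$ and $E_k(\xi)$ to its counterpart for $H'$, and the traces agree.

Conversely, suppose the traces agree. The Specht--Wiegmann criterion and continuity give a unitary $U$ with $\Phi'=U\Phi U^*$ and $E'_k=UE_kU^*$ on $\R^d$. Put $A=\Pi'U\Pi^*$. The second identity says that $A$ is periodic, and the first says that $H'=A\cdot H$.
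\end{proof}

\section{Examples}\label{examples}

We first return to the examples of \cite{BFMP}.

\begin{example}
A scalar filter is terminating exactly when it vanishes on a set of positive measure, and its trace functions carry the same information as its modulus. So for the Shannon filter or a Meyer filter $h$, Theorem \ref{terminating} shows that $h'\sim h$ if and only if $|h'|=|h|$. By contrast, the Schwartz MRAs built in Theorem \ref{wildsmooth} all have filters with the same modulus.

The Journ\'e multiplicity function vanishes on $\pm(\frac27,\frac37)$. Therefore all GMRAs with this multiplicity function, classical or not, are classified by their trace functions. The two such GMRAs compared in \cite{BFMP} are already separated by $\tr H^*H$. On $\pm(\frac37,\frac12)$ this function equals $2$ for one of them and $0$ for the other.
\end{example}

\begin{example}
A trigonometric polynomial of modulus one is a constant multiple of a character. By Theorem \ref{finite}, two finite scalar filters are thus equivalent if and only if
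\[
h'(\omega)=e^{2\pi i\langle(M-I)k,\,\omega\rangle}h(\omega)\quad\text{for some }k\in\Z^d.
\]
This covers the Haar, Cohen and Cantor filters, and recovers the observation in \cite{BFMP} that the Haar filter $h$ is not equivalent to $-h$. We note that, contrary to a remark made there, $-h$ does occur in $L^2(\R)$. If $\phi$ is the Haar scaling function, then $|\xi|^{i\pi/\log2}\widehat\phi(\xi)$ is the Fourier transform of an orthonormal scaling function with filter $-h$.
\end{example}

Our last example shows that when $d\ge2$, exponential decay of the filters is not enough for the conclusions of Corollary \ref{equal} and Proposition \ref{line}. This is the reason for the less explicit invariant in Theorem \ref{decaydich}.

\begin{example}
We use elliptic splines (compare \cite{MRU}). Let $d=2$, $M=2I$ and $Q(\xi)=\xi_1^2+\xi_2^2+i\xi_1\xi_2$. Define periodic functions $q$ and $\Psi$ by
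\[
\frac1{q(\xi)}=\sum_{k\in\Z^2}\frac{e^{-|\xi+k|^2}}{Q(\xi+k)},\qquad \Psi(\xi)=\sum_{k\in\Z^2}\Big|\frac{q(\xi)}{Q(\xi+k)}\Big|^2.
\]
Every term of the first sum has positive real part. So $q$ is real analytic and vanishes only on $\Z^2$, and $q/Q$ is analytic and equal to $1$ at the origin. The function $\Psi$ is analytic and positive. Hence $\widehat\phi=q/(Q\sqrt\Psi)$ defines an orthonormal scaling function, with the real analytic filter
\[
h(\xi)=\frac{q(2\xi)}{2q(\xi)}\sqrt{\frac{\Psi(\xi)}{\Psi(2\xi)}}.
\]

Replacing $Q$ by $\overline Q$ gives an MRA with filter $\overline h$. It is a different MRA, because $Q/\overline Q$ is not periodic. The two are equivalent, since $\overline h=A\cdot h$ for $A=\overline q/q$. This gauge is discontinuous at the origin. As $h\ne0$ a.e.\ and $T$ is ergodic, every gauge carrying $h$ to $\overline h$ is a constant multiple of it.
\end{example}

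\begin{thebibliography}{99}

\bibitem{BFMP1} L. W. Baggett, V. Furst, K. D. Merrill and J. A. Packer, \emph{Generalized filters, the low-pass condition, and connections to multiresolution analyses}, J. Funct. Anal. 257 (2009), 2760--2779.

\bibitem{BFMP} L. W. Baggett, V. Furst, K. D. Merrill and J. A. Packer, \emph{Classification of generalized multiresolution analyses}, J. Funct. Anal. 258 (2010), 4210--4228; arXiv:0910.5446.

\bibitem{BLMPR} L. W. Baggett, N. S. Larsen, K. D. Merrill, J. A. Packer and I. Raeburn, \emph{Generalized multiresolution analyses with given multiplicity functions}, J. Fourier Anal. Appl. 15 (2009), 616--633.

\bibitem{BMM} L. W. Baggett, H. A. Medina and K. D. Merrill, \emph{Generalized multi-resolution analyses and a construction procedure for all wavelet sets in $\R^n$}, J. Fourier Anal. Appl. 5 (1999), 563--573.

\bibitem{Bj} G. Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. 6 (1966), 351--407.

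\bibitem{BJ} O. Bratteli and P. E. T. Jorgensen, \emph{Isometries, shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$}, Integral Equations Operator Theory 28 (1997), 382--443.

\bibitem{BMT} R. W. Braun, R. Meise and B. A. Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. 17 (1990), 206--237.

\bibitem{BHN} H. Bruin, M. Holland and M. Nicol, \emph{Liv\v sic regularity for Markov systems}, Ergodic Theory Dynam. Systems 25 (2005), 1739--1765.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{Co} A. Cohen, \emph{Ondelettes, analyses multir\'esolutions et filtres miroirs en quadrature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 439--459.

\bibitem{DJ} D. E. Dutkay and P. E. T. Jorgensen, \emph{Wavelets on fractals}, Rev. Mat. Iberoam. 22 (2006), 131--180.

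\bibitem{FW} M. Foreman and B. Weiss, \emph{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem{FHS} V. Futorny, R. A. Horn and V. V. Sergeichuk, \emph{Specht's criterion for systems of linear mappings}, Linear Algebra Appl. 519 (2017), 278--295.

\bibitem{GM} K. Gr\"ochenig and W. R. Madych, \emph{Multiresolution analysis, Haar bases, and self-similar tilings of $\R^n$}, IEEE Trans. Inform. Theory 38 (1992), 556--568.

\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{Ka} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge Univ. Press, 2004.

\bibitem{Ke1} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ke2} A. S. Kechris, \emph{Global Aspects of Ergodic Group Actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

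\bibitem{KLP} D. Kerr, H. Li and M. Pichot, \emph{Turbulence, representations, and trace-preserving actions}, Proc. Lond. Math. Soc. 100 (2010), 459--484.

\bibitem{Ko} A. V. Ko\v cergin, \emph{On the homology of functions over dynamical systems}, Dokl. Akad. Nauk SSSR 231 (1976), 795--798.

\bibitem{La} W. M. Lawton, \emph{Necessary and sufficient conditions for constructing orthonormal wavelet bases}, J. Math. Phys. 32 (1991), 57--61.

\bibitem{Li} A. N. Liv\v sic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. 6 (1972), 1278--1301.

\bibitem{Ma} S. Mallat, \emph{Multiresolution approximations and wavelet orthonormal bases of $L^2(\R)$}, Trans. Amer. Math. Soc. 315 (1989), 69--87.

\bibitem{MRU} C. A. Micchelli, C. Rabut and F. I. Utreras, \emph{Using the refinement equation for the construction of pre-wavelets III: elliptic splines}, Numer. Algorithms 1 (1991), 331--351.

\bibitem{PSK} M. Papadakis, T. Stavropoulos and N. Kalouptsidis, \emph{Equivalence relation between multiresolution analyses of $L^2(\R)$}, Proc. SPIE 2491, Wavelet Applications II, 1995.

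\bibitem{PP} W. Parry and M. Pollicott, \emph{The Liv\v sic cocycle equation for compact Lie group extensions of hyperbolic systems}, J. London Math. Soc. 56 (1997), 405--416.

\bibitem{Wi} N. A. Wiegmann, \emph{Necessary and sufficient conditions for unitary similarity}, J. Austral. Math. Soc. 2 (1961), 122--126.

\end{thebibliography}
\end{document}
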